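# Simplifying transforms for elastic and Sobolev metrics in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurtek and Needham showed that every elastic metric on plane curves is the pullback of a flat $L^2$ metric. We prove this for immersions of every dimension and codimension, using an explicit, single-valued, equivariant transform that is injective modulo translations. We also construct flat transforms for Sobolev metrics of every order on immersions into any Riemannian manifold. Two impossibility theorems complement the constructions. For surfaces, an equivariant transform of a nondegenerate elastic metric cannot be a finite-rank field on the surface itself, and no transform can straighten its geodesics.

## 1. Setting and previous results

Let $M$ be a compact connected $m$-manifold, possibly with boundary. For an immersion $f:M\to\mathbb R^d$ and a variation $h:M\to\mathbb R^d$, write
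$$dh=df\circ\Big(S+\frac{\tau}{m}I+W\Big)+N .$$
Here $N$ takes normal values, $S$ is symmetric and trace-free, and $W$ is skew, with respect to the induced metric. The *elastic metrics* are
$$G^\lambda_f(h,h)=\int_M\big(\lambda_S|S|^2+\lambda_\tau\tau^2+\lambda_N|N|^2+\lambda_W|W|^2\big)\,\mathrm{vol}_f ,$$
with Hilbert–Schmidt norms and nonnegative weights.

For curves, $S=W=0$, and $G^\lambda$ is the usual metric $g^{a,b}$ with $\lambda_N=a^2$ and $\lambda_\tau=b^2$. For surfaces in $\mathbb R^3$ it is the four-parameter family of Su et al. [12]. The case $\lambda_W=0$ contains the general elastic metric of Jermyn et al. [5].

Write $L^2(X;V)$ for the real Hilbert space of $V$-valued half-densities on a manifold $X$. Locally these are expressions $q\sqrt{|dx|}$, with squared norm $\int|q|^2dx$. Diffeomorphisms act on this space by linear isometries. On an interval the action is $q\mapsto\sqrt{|\varphi'|}\,q\circ\varphi$.

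Following [1], a **transform** for a metric $G$ is a smooth map $F$ from immersions to a Hilbert space such that
$$\|DF_f(h)\|^2=G_f(h,h).$$
Smooth means smooth on every smooth finite-dimensional family of immersions. A transform is **natural** if its values are half-densities on bundles over $M$ to which diffeomorphisms lift, and $F(f\circ\varphi)=\varphi^*F(f)$. Then $\|F(f_0)-F(f_1)\|$ is a reparametrization-invariant lower bound for geodesic distance.

The best previous results I know are the following.

* **Curves.** The square root velocity (SRV) transform treats $a=2b$ [10]. In the plane, [13] treats $a=b$ and [1] treats $a\le2b$; the latter formula works in any $\mathbb R^d$. Kurtek and Needham [8] treat all $a,b>0$ in the plane, with a generally multivalued map $F_{a,b}$. Bauer et al. [3] treat all $a,b,d$ and obtain explicit distances, but their target is curved when $d\ge3$ and $a\ne2b$.
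* **Surfaces.** The square root normal field (SRNF) [5] has a flat target but requires $\lambda_S=\lambda_W=0$. It fails to distinguish some shapes [6]. The representation in [11] allows $\lambda_S>0$, but has a curved target and $\lambda_W=0$.
* **Higher order.** Flat targets are known for specially designed second-order metrics on plane curves [1, 2]. The constant-coefficient metrics of [2] are not given flat targets there.

## 2. New results

### All elastic metrics

Let $\Sigma M=((TM\otimes\mathbb C)\setminus0)/\mathbb R_{>0}$, a compact bundle with fibre $S^{2m-1}$. An immersion $f$ identifies it with a unit sphere bundle. Let $\mu_f$ be $\mathrm{vol}_f$ times the round probability measure on the fibres. Put
$$z_f[v]=\frac{df(v)}{|df(v)|}\in\mathbb C^d,$$
and let $\Pi_f(x)$ be the orthogonal projection onto $df(T_xM)$. For integers $n\ge0$, $p\ge1$ and reals $s,w_1,w_2,w_3\ge0$, define
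$$F(f)=\Big(\sqrt{w_1}\,e^{is|\operatorname{Re}z_f|^2}z_f^{\otimes n}\sqrt{\mu_f},\ \ \sqrt{w_2}\,\big(\Pi_f/\sqrt m\big)^{\otimes p}\sqrt{\mathrm{vol}_f},\ \ \sqrt{w_3}\sqrt{\mathrm{vol}_f}\Big).\tag{1}$$
The first component lives on $\Sigma M$ and the other two on $M$.

In a chart, $G^\lambda_f(h,h)=\int\mathfrak g_{Df}(Dh,Dh)\,dx$. For positive weights, $\mathfrak g$ is a Riemannian metric on the set $\mathcal A$ of injective $d\times m$ matrices. For $d>m$, define the chart-independent quantity
$$\delta(f_0,f_1)^2=\int_M\operatorname{dist}_{\mathfrak g}(Df_0,Df_1)^2\,dx .$$
For open curves with $d\ge3$, this is the squared geodesic distance [3, Theorem 2.1].

**Theorem A.** *Let $1\le m\le d$. Suppose that all four weights are positive, or that $\lambda_W=0<\lambda_\tau$.*

1. *For the constants chosen in Section 3, (1) is a natural transform for $G^\lambda$. It is translation invariant and $O(d)$-equivariant, and $F(tf)=t^{m/2}F(f)$ for $t>0$.*
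2. *If all weights are positive, $F$ is injective modulo translations.*
3. *If moreover $d>m$, there is $c=c(m,d,\lambda)>0$ such that*
$$c\,\delta(f_0,f_1)\le\|F(f_0)-F(f_1)\|\le\delta(f_0,f_1)\quad\text{for all }f_0,f_1.$$

For curves there is also a simpler formula. With $T=f'/|f'|$ and any odd $n\ge a^2/4b^2$, the map
$$f\mapsto\sqrt{|f'|}\,\Big(\frac{a}{\sqrt n}\,T^{\otimes n},\ \sqrt{4b^2-a^2/n}\Big)\tag{2}$$
is a transform for $g^{a,b}$ in any $\mathbb R^d$, injective modulo translations. The case $n=1$ is the transform of [1].

### All orders and all ambient manifolds

Let $Y$ be a connected Riemannian manifold and $k\ge1$. We use three spaces of $k$-jets at $0\in\mathbb R^m$:

* $J$, the jets of immersions into $Y$;
* $P^k$, the jets of local parametrizations of $M$ (extended slightly past its boundary);
* $\Gamma^k$, the Lie group of jets of local diffeomorphisms of $\mathbb R^m$ fixing $0$.

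Both $P^k\to M$ and $J\to J/\Gamma^k$ are principal $\Gamma^k$-bundles [7, §12]. An immersion $f$ induces the equivariant map $\hat f:P^k\to J$, $\hat f(j^k_0u)=j^k_0(f\circ u)$. A variation $h$ of $f$ induces a variation $\hat h$ of $\hat f$.

A **jet metric of order $k$** is
$$G_f(h,h)=\int_MQ(\hat h,\hat h)\,\mathrm{vol}_f,$$
where $Q$ is a $\Gamma^k$-invariant Riemannian metric on $J$. Thus the integrand is any coordinate-independent positive definite form in the $k$-jet of $h$, depending smoothly on the $k$-jet of $f$. The main examples are the Sobolev metrics
$$\int_M\sum_{i=0}^ka_i|\nabla^ih|^2\,\mathrm{vol}_f,\qquad a_i>0 .$$
For $k\ge2$ the $a_i$ may depend on the curvature of $f$.

**Theorem B.** *Every jet metric of order $k$ on $\operatorname{Imm}(M,Y)$ has an injective natural transform $F$ into $L^2(P^k;\mathbb R^L)$, where $L$ depends only on $m,k,\dim Y$. Moreover,*
$$\inf_{\varphi\in\operatorname{Diff}(M)}\|F(f_0)-F(f_1\circ\varphi)\|$$
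*is a point-separating distance on $\operatorname{Emb}(M,Y)/\operatorname{Diff}(M)$.*

### Sharpness

The SRV transform and the SRNF are fields on $M$ itself. Call a natural transform **classical** if its values are $L^2$ half-densities on $M$ with coefficients in a bundle $P^r\times_\pi\mathbb R^L$, for some continuous representation $\pi:\Gamma^r\to O(L)$. Trivial $\pi$ gives $L^2(M;\mathbb R^L)$. We do not assume that $F(f)$ depends locally on $f$.

**Theorem C.** *If $m\ge2$ and $\lambda_\tau>0$, then $G^\lambda$ has a classical transform if and only if $\lambda_S=\lambda_W=0$. A jet metric of order $k$ has no classical transform unless $m=k=1$.*

So the SRNF's blindness to shear is forced, and the passage to a larger bundle in Theorems A and B is necessary.

Write $F_h$ and $F_{hh'}$ for first and second directional derivatives at $f$. Call $F$ **straight at $f$** if every $F_{hh'}$ lies in the closure of the range of $DF_f$. This is the vanishing of the second fundamental form, the property that turns geodesics into straight lines.

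**Theorem D.** *Let all weights be positive. Suppose that some transform for $G^\lambda$, defined near $f$ and not necessarily natural, is straight at $f$. Then $m=1$, and either $d\le2$ or $\lambda_N=4\lambda_\tau$.*

For open curves these cases are realized by $F_{a,b}$ and the SRV transform, whose differentials have dense range. Thus the pullback theorem of [8] extends to every dimension, while its straight-line geodesics extend to no new case.

Several ingredients are classical. Square roots of measures on spheres embed symmetric spaces in [4], tensor powers are Veronese maps, and the oscillating phase in (1) is a Nash twist [9]. Theorem B uses Nash's embedding theorem, so its transform is not explicit.

## 3. Proof of Theorem A

The symmetries in part 1 follow directly from (1). We use two identities. If $\Theta$ and $z$ are varying unit vectors and $\mu$ is a varying density, then
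$$\big|(\Theta\sqrt\mu)^{\boldsymbol\cdot}\big|^2=\Big(|\dot\Theta|^2+\big(\tfrac{\dot\mu}{2\mu}\big)^2\Big)\mu,\qquad
\big|(z^{\otimes n})^{\boldsymbol\cdot}\big|^2=n|\dot z|^2+n(n-1)|z^*\dot z|^2.\tag{3}$$
The logarithmic derivative of $\mathrm{vol}_f$ is $\tau$. For curves $|\dot T|=|N|$, so (3) already shows that (2) is a transform.

**The first component.** In coordinates put $\alpha=Df(x)$ and $\rho(\alpha)=\sqrt{\det\alpha^T\alpha}$. Let $\nu$ be the round probability measure on $S^{2m-1}\subset\mathbb C^m$. Computing volumes of sectors of the ellipsoid $|\alpha v|\le1$ in polar coordinates gives
$$\mu_f=\rho^3|\alpha v|^{-2m}\,d\nu(v)\,dx.\tag{4}$$

Choose coordinates that are orthonormal at the given point. For a unit vector $v=v_1+iv_2$, with $v_1,v_2$ real, define real numbers $\sigma,\omega$ by $\sigma=v^*Sv$ and $i\omega=v^*Wv$. Put $\psi=|\operatorname{Re}z|^2$. Differentiation gives
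$$\frac{\dot\mu}{2\mu}=\frac\tau2-m\sigma,\qquad \dot z=\alpha(S+W-\sigma I)v+Nv,\qquad z^*\dot z=i\omega,$$
$$\dot\psi=2\big(|v_2|^2\,v_1^TSv_1-|v_1|^2\,v_2^TSv_2\big).$$

Let $\mathbb E$ denote the $\nu$-average. The standard moments are
$$\mathbb E|Bv|^2=\frac{|B|^2}m,\qquad \mathbb E\,v^*Hv=0,\qquad \mathbb E(v^*Hv)^2=\frac{|H|^2}{m(m+1)},$$
for any matrix $B$ and any trace-free Hermitian $H$. Since $|\dot z|^2=|(S+W)v|^2-\sigma^2+|Nv|^2$, they yield
$$\mathbb E\Big(\frac{\dot\mu}{2\mu}\Big)^2=\frac{\tau^2}4+\frac{m|S|^2}{m+1},\qquad
\mathbb E|\dot z|^2=\frac{|S|^2}{m+1}+\frac{|W|^2+|N|^2}m,\qquad
\mathbb E\omega^2=\frac{|W|^2}{m(m+1)}.$$

The formula for $\dot\psi^2$ is a homogeneous polynomial of degree eight. Evaluate it on independent standard Gaussian vectors $v_1,v_2\in\mathbb R^m$. The means of $|v_2|^4$, $(v_1^TSv_1)^2$ and $|v_1|^2v_1^TSv_1$ are $m(m+2)$, $2|S|^2$ and $0$. So its Gaussian mean is $16m(m+2)|S|^2$. The Gaussian mean of $|v|^8$ is $16m(m+1)(m+2)(m+3)$. Dividing,
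$$\mathbb E\dot\psi^2=\frac{|S|^2}{(m+1)(m+3)}.$$

For $\Theta=e^{is\psi}z^{\otimes n}$ we have
$$|\dot\Theta|^2=s^2\dot\psi^2+2sn\,\omega\dot\psi+n|\dot z|^2+n(n-1)\omega^2 .$$
The term $\omega\dot\psi$ is odd under $v\mapsto\bar v$, so its average vanishes.

**The pullback metric.** In our coordinates $\dot\Pi=N\alpha^T+\alpha N^T$, so $|\dot\Pi|^2=2|N|^2$. Apply (3) to the last two components and add all contributions. Pointwise on $M$, the pullback is $G^\lambda$ with
$$\begin{aligned}
\lambda_S&=w_1\Big(\frac{n+m}{m+1}+\frac{s^2}{(m+1)(m+3)}\Big),&\qquad \lambda_\tau&=\frac{w_1+w_2+w_3}4,\\
\lambda_N&=\frac{nw_1+2pw_2}m,& \lambda_W&=w_1\frac{n(n+m)}{m(m+1)}.
\end{aligned}\tag{5}$$

**Choice of constants.** First choose $n,w_1$ satisfying the equation for $\lambda_W$ and the inequalities
$$w_1\frac{n+m}{m+1}\le\lambda_S,\qquad nw_1\le m\lambda_N,\qquad w_1<4\lambda_\tau.$$
If all weights are positive, that equation gives $w_1=O(n^{-2})$, so any large odd $n$ works. If $\lambda_W=0$, take $n=0$, with $w_1>0$ small when $\lambda_S>0$ and $w_1=0$ when $\lambda_S=0$.

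The equation for $\lambda_S$ now has a solution $s\ge0$. Finally set
$$w_2=\frac{m\lambda_N-nw_1}{2p},\qquad w_3=4\lambda_\tau-w_1-w_2,$$
with $p$ so large that $w_3\ge0$. This solves (5) and proves part 1.

**Injectivity.** Now $w_1>0$ and $n$ is odd. The modulus of the first component determines $\mu_f$, and fibre integration determines $\mathrm{vol}_f$. By (4), these determine $|df(v)|$ for all $v$. Hence they determine $\psi$, and we recover $z_f^{\otimes n}$.

A real unit vector is determined by any odd tensor power. Taking $v$ real, we recover $df$, and so $f$ up to translation. The same observation applies to (2).

**Distances.** Formula (1) is given pointwise by a map $\Phi$ from $\mathcal A$ to a Hilbert space, with
$$\|F(f_0)-F(f_1)\|^2=\int|\Phi(Df_0)-\Phi(Df_1)|^2dx .$$
We have shown that $\Phi$ is an injective isometric immersion of $(\mathcal A,\mathfrak g)$. This gives the upper bound. It remains to show
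$$|\Phi(\alpha)-\Phi(\beta)|\ge c\operatorname{dist}_{\mathfrak g}(\alpha,\beta).\tag{6}$$

The group $O(d)\times GL(m)$ acts transitively on $\mathcal A$ and scales both sides equally. Exchanging $\alpha,\beta$ if necessary, we may assume that $\alpha$ is the standard inclusion $\iota$ and $\rho(\beta)\le1$.

The ray $t\beta$, $0<t\le1$, has length $|\Phi(\beta)|=2\sqrt{\lambda_\tau\rho(\beta)}$. Since $d>m$, the set $\mathcal A$ is connected. Shrinking $\iota$ and $\beta$ and joining them at an arbitrarily small scale gives $\operatorname{dist}_{\mathfrak g}(\iota,\beta)\le4\sqrt{\lambda_\tau}$.

Inequality (6) holds near $\iota$ because $\Phi$ is an immersion. It holds on compact sets not containing $\iota$ by injectivity. If a sequence $\beta_j$ with $\rho(\beta_j)\le1$ leaves every compact subset of $\mathcal A$, a subsequence satisfies one of the following.

* $\rho(\beta_j)\to0$. Then $\Phi(\beta_j)\to0\ne\Phi(\iota)$.
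* $|\beta_j|\to\infty$ and $\beta_j/|\beta_j|$ converges. Then $|\beta_jv|\to\infty$ for almost every $v$. By (4) and Fatou's lemma, $\liminf|\Phi(\iota)-\Phi(\beta_j)|^2\ge w_1$.

In both cases the left side of (6) stays away from zero while the distance is bounded. This proves (6). ∎

## 4. Proof of Theorem B

By Nash's theorem [9], every Riemannian manifold has a smooth injective isometric immersion into some $\mathbb R^K$, with $K$ depending only on its dimension. The target can be taken to be a unit sphere. Indeed, compose with
$$t\mapsto(2K)^{-1/2}\big(e^{i\omega_1t_j},e^{i\omega_2t_j}\big)_{j\le K},$$
where $\omega_1^2+\omega_2^2=2K$ and $\omega_1/\omega_2$ is irrational.

**Averaging.** Write $\Gamma=\Gamma^k$ and fix a left Haar measure $d\gamma$. Transport it to each fibre $u\Gamma$ of $P^k$ by $\gamma\mapsto u\gamma$. By left invariance the result is independent of $u$, and it is preserved by lifted diffeomorphisms. Let $\tilde\mu_f$ be its product with $\mathrm{vol}_f$.

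Let $T$ be a covariant tensor field on $J$ whose support is compact over compact subsets of $J/\Gamma$. With $R_\gamma$ the right action, put
$$\operatorname{Av}T=\int_\Gamma R_\gamma^*T\,d\gamma .$$
This tensor is smooth. It is invariant because $R_{\gamma'}^*R_\gamma^*=R_{\gamma'\gamma}^*$.

Let $\rho:J\to\mathbb R_{>0}$ be the $m$-dimensional Jacobian of a jet, and let $\theta=d\log\rho$. The variation of $\mathrm{vol}_f$ is $\theta(\hat h)\mathrm{vol}_f$. For a function $\chi$ with the support property above, set
$$E_\chi=\operatorname{Av}\big((d\chi+\tfrac12\chi\theta)^2\big).$$

**A small cutoff.** Using local trivializations, choose nonnegative $\chi_j\in C_c^\infty(J)$, $j\ge1$, with two properties. Their supports project to a locally finite family in $J/\Gamma$, and every orbit meets some set $\{\chi_j>0\}$.

Each $E_{\chi_j}$ is invariant and supported over a compact subset of $J/\Gamma$. Hence $E_{\chi_j}\le C_j^2Q$ for some $C_j>0$. Put
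$$\chi=\sum_j2^{-j-1}C_j^{-1}\chi_j .$$
Minkowski's inequality gives $E_\chi\le Q/4$. The invariant function $w=\operatorname{Av}(\chi^2)$ is positive. Therefore
$$Q'=(Q-E_\chi)/w$$
is an invariant Riemannian metric on $J$.

**The transform.** Choose an injective isometric immersion $\Theta:(J,Q')\to S^{L-1}$. No equivariance of $\Theta$ is needed. Define
$$F(f)=\big((\chi\Theta)\circ\hat f\big)\sqrt{\tilde\mu_f}.$$
This half-density is smooth and compactly supported, locally uniformly in smooth families of $f$. So $F$ is smooth, and it is natural by construction. Using $|\Theta|=1$ and integrating over the fibres,
$$\|DF_f(h)\|^2=\int_M\big(E_\chi+\operatorname{Av}(\chi^2Q')\big)(\hat h,\hat h)\,\mathrm{vol}_f .$$
Since $Q'$ is invariant, $\operatorname{Av}(\chi^2Q')=wQ'=Q-E_\chi$. The integral is therefore $G_f(h,h)$.

**Injectivity.** Suppose $F(f_0)=F(f_1)$. Over any $x\in M$ there is a frame $u$ with $\chi(\hat f_0(u))>0$. Normalizing the common value at $u$ gives $\Theta(\hat f_0(u))=\Theta(\hat f_1(u))$. Hence $f_0(x)=f_1(x)$.

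**Separation of shapes.** The infimum in the theorem is a pseudodistance because $\operatorname{Diff}(M)$ acts by isometries. Consider the finite measure $\mathfrak m_f=\chi^2\,\hat f_*\tilde\mu_f$ on $J$, which is unchanged by reparametrizing $f$. For $\phi\in C^1(S^{L-1})$ and $q=F(f)$,
$$\int_J\phi\circ\Theta\,d\mathfrak m_f=\int_{P^k}|q|^2\phi(q/|q|)=:I_\phi(q).$$
The function $y\mapsto|y|^2\phi(y/|y|)$, extended by zero at the origin, has gradient $O(|y|)$. Hence
$$|I_\phi(q)-I_\phi(q')|\le C_\phi(\|q\|+\|q'\|)\,\|q-q'\|.$$

If the infimum vanishes, it follows that $\Theta_*\mathfrak m_{f_0}=\Theta_*\mathfrak m_{f_1}$. As $\Theta$ is continuous and injective, $\mathfrak m_{f_0}$ and $\mathfrak m_{f_1}$ agree on compact sets, and so are equal.

The pushforward of $\mathfrak m_f$ to $Y$ is $f_*((w\circ\hat f)\,\mathrm{vol}_f)$, whose support is $f(M)$. Thus $f_0(M)=f_1(M)$. Embeddings with the same image differ by a diffeomorphism. ∎

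**Remark.** For $Y=\mathbb R^d$, the construction works verbatim with $J$ replaced by jets modulo translations, and the transform is then injective modulo translations. This covers the full $H^2$ metric $\int(|D_sh|^2+|D_s^2h|^2)\,ds$ of [2].

## 5. Proof of Theorem C

If $\lambda_S=\lambda_W=0$, then $w_1=0$ in Theorem A, so that transform is classical. For the negative statements, let $F$ be a classical transform for a metric $G$.

**The representation sees only the determinant.** Suppose $[H,Z]=\kappa Z$ in the Lie algebra of $\Gamma^r$, with $\kappa\ne0$ real. Since $d\pi$ takes values in skew matrices,
$$\kappa|d\pi Z|^2=\langle[d\pi H,d\pi Z],d\pi Z\rangle=0 .$$
This Lie algebra consists of polynomial vector fields with terms of degrees $1,\dots,r$. Taking $H$ to be the Euler field shows that $d\pi$ kills all terms of degree at least two. Taking $H$ diagonal shows that it kills the off-diagonal elementary matrices, which generate $\mathfrak{sl}_m$. Hence, on the identity component,
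$$\pi(\gamma)=\exp\big(B\log\det D\gamma(0)\big)$$
for a fixed matrix $B$.

**An upper bound.** Fix $f$ and an interior chart, and let $q$ represent $F(f)$ there. Let $X$ be a vector field compactly supported in the chart, with flow $\varphi_t$. Then $F(f\circ\varphi_t)$ is represented by
$$\exp\big((\tfrac12I-B)\log\det D\varphi_t\big)\,q\circ\varphi_t,$$
and equals $F(f)$ outside the support of $X$. Differentiating in the sense of distributions,
$$DF_f(df\,X)=X\cdot\nabla q+(\operatorname{div}X)(\tfrac12I-B)q,$$
where $\operatorname{div}$ is the coordinate divergence. The left side is in $L^2$ for every $X$, so $q\in H^1_{\rm loc}$. Consequently, for $X$ supported in a fixed compact set,
$$G_f(df\,X,df\,X)\le C\big(\|X\|_\infty+\|\operatorname{div}X\|_\infty\big)^2.\tag{7}$$

**Violating the bound.** Let $\eta\ne0$ be a bump function and $u=\varepsilon^2\eta\sin(x_1/\varepsilon)$. For $m\ge2$, take $X=(\partial_1u)\partial_2-(\partial_2u)\partial_1$. Then $\operatorname{div}X=0$ and $\|X\|_\infty=O(\varepsilon)$, so the right side of (7) tends to zero. However,
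$$DX=-\eta\sin(x_1/\varepsilon)A_0+O(\varepsilon),\qquad A_0=\partial_2\otimes dx_1 .$$

The endomorphism $A_0$ is nonzero and trace-free. Its symmetric and skew parts satisfy $|S_0|^2-|W_0|^2=\operatorname{tr}A_0^2=0$, so both are nonzero. Since $d(df\,X)=df\circ DX+O(\varepsilon)$,
$$G^\lambda_f(df\,X,df\,X)\longrightarrow\frac{\lambda_S+\lambda_W}2\int\eta^2|S_0|^2\,\mathrm{vol}_f .$$
Thus (7) forces $\lambda_S=\lambda_W=0$.

For a jet metric, the linear map $j^k_xX\mapsto j_x^k(df\,X)$ is injective. By compactness, $G_f(df\,X,df\,X)\ge c\|X\|_{H^k}^2$. For $m\ge2$, the fields above contradict (7). For $m=1$ and $k\ge2$, take $X=u\,\partial_1$, which tends to zero in $C^1$ but not in $H^2$. ∎

## 6. Proof of Theorem D

We test straightness on variations whose derivatives concentrate in a thin layer. This forces a finite-dimensional slice of $(\mathcal A,\mathfrak g)$ to have zero curvature.

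Choose an interior chart containing $[-1,1]^m$, with coordinates $x=(x_1,x')$, and an orthonormal basis of $\mathbb R^d$ such that $Df(0)=\iota=(e_1,\dots,e_m)$. When $m=1$, omit $x'$ and all integrals over it.

**Step 1: two identities.** At a point $\alpha\in\mathcal A$, define
$$\mathsf c_\alpha(\xi_1,\xi_2;\zeta)=\tfrac12\big[\partial_{\xi_1}\mathfrak g(\xi_2,\zeta)+\partial_{\xi_2}\mathfrak g(\xi_1,\zeta)-\partial_\zeta\mathfrak g(\xi_1,\xi_2)\big],$$
$$\mathsf b_\alpha(\xi_1,\xi_2)=\partial_{\xi_1}\partial_{\xi_2}\mathfrak g(\xi_1,\xi_2)-\tfrac12\partial_{\xi_1}^2\mathfrak g(\xi_2,\xi_2)-\tfrac12\partial_{\xi_2}^2\mathfrak g(\xi_1,\xi_1).$$
Let $h_1,h_2$ be supported in the cube, and let $l$ be any variation. Differentiating $\langle F_h,F_{h'}\rangle=G^\lambda(h,h')$ once and twice gives
$$\langle F_{h_ih_j},F_l\rangle=\int\mathsf c_{Df}(Dh_i,Dh_j;Dl)\,dx,\tag{8}$$
$$\langle F_{h_1h_1},F_{h_2h_2}\rangle-\|F_{h_1h_2}\|^2=\int\mathsf b_{Df}(Dh_1,Dh_2)\,dx.\tag{9}$$
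The third derivatives of $F$ cancel in (9).

Identify $\mathbb R^d$ with the space $V$ of matrices supported in the first column. Fix $\xi_1,\xi_2\in V$, and define $C_{ij}(\alpha)\in V$ by
$$\mathfrak g_\alpha(C_{ij},\zeta)=\mathsf c_\alpha(\xi_i,\xi_j;\zeta)\qquad\text{for all }\zeta\in V.\tag{10}$$
These are Christoffel symbols of the slice $(\alpha+V)\cap\mathcal A$ with its induced metric. The numerator of its sectional curvature in the plane $\xi_1\wedge\xi_2$ is
$$K(\alpha)=\mathsf b_\alpha(\xi_1,\xi_2)-\mathfrak g_\alpha(C_{11},C_{22})+\mathfrak g_\alpha(C_{12},C_{12}).$$

**Step 2: thin layers.** Fix $\phi,\kappa\in C_c^\infty(-1,1)$, with $\phi\ne0$ and $\kappa=1$ near $0$. Put $\phi_\varepsilon(t)=\phi(t/\varepsilon)$. For $y\in C_c^\infty((-1,1)^{m-1},\mathbb R^d)$ and $n=1,2$, set
$$\Lambda_n(y)(x)=\kappa(x_1)\,y(x')\int_{-1}^{x_1}\phi_\varepsilon(t)^n\,dt .$$
Then $D\Lambda_n(y)=\phi_\varepsilon(x_1)^n\,y(x')+O(\varepsilon)$ uniformly, with $y(x')$ viewed in $V$.

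Put $\alpha(x')=Df(0,x')$, take a bump function $\eta(x')$, and define
$$h_i=\Lambda_1(\eta\xi_i),\qquad u_{ij}=\Lambda_2\big(\eta^2\,C_{ij}\circ\alpha\big).$$
We claim that
$$\|F_{h_ih_j}-F_{u_{ij}}\|=O(\varepsilon).\tag{11}$$

Where $\phi_\varepsilon\ne0$, we have $Df(x)=\alpha(x')+O(\varepsilon)$. So (8) gives
$$\langle F_{h_ih_j}-F_{u_{ij}},F_l\rangle=\int\phi_\varepsilon(x_1)^2\,\ell(x_1)\,dx_1+O(\varepsilon)\|Dl\|_2,$$
where $\|\cdot\|_2$ is taken over the cube and
$$\ell(x_1)=\sum_{r=2}^m\int\sigma_r(x')\cdot\partial_rl(x_1,x')\,dx'.$$
The $\sigma_r$ are smooth, compactly supported, and independent of $\varepsilon$ and $l$. The term $r=1$ is absent by (10). Integration by parts in $x'$ gives
$$\ell'(x_1)=-\sum_{r=2}^m\int\partial_r\sigma_r\cdot\partial_1l\,dx'.$$
Hence $\sup|\ell|\le C\|\ell\|_{H^1(-1,1)}\le C'\|Dl\|_2$.

Since the weights are positive, $\|Dl\|_2\le C\|F_l\|$. We conclude that
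$$|\langle F_{h_ih_j}-F_{u_{ij}},F_l\rangle|\le C\varepsilon\|F_l\|\quad\text{for all }l.$$
By straightness, $F_{h_ih_j}-F_{u_{ij}}$ is a limit of vectors $F_l$. This proves (11).

**Step 3: the slice has zero curvature.** We have $\|F_{u_{ij}}\|=O(\varepsilon^{1/2})$. By (11), the left side of (9) equals
$$G^\lambda_f(u_{11},u_{22})-G^\lambda_f(u_{12},u_{12})+O(\varepsilon^{3/2}).$$
Substituting the expansions of $Dh_i$ and $Du_{ij}$ into (9) now gives
$$\varepsilon\Big(\int\phi^4\Big)\int\eta^4K(\alpha(x'))\,dx'=O(\varepsilon^{3/2}).$$
Let $\varepsilon\to0$, and then concentrate $\eta$ at $0$. We obtain $K(\iota)=0$ for all $\xi_1,\xi_2\in V$.

**Step 4: computing the slice.** The slice through $\iota$ consists of the matrices
$$(r\omega+y,\ e_2,\dots,e_m),$$
where $r>0$, $y\in\operatorname{span}(e_2,\dots,e_m)$, and $\omega$ is a unit vector orthogonal to that span. Here $\rho=r$, and $(e_1-y)/r,e_2,\dots,e_m$ is an orthonormal frame for the induced metric. In this frame,
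$$\tau=\frac{\dot r}r,\qquad |S|^2=\frac{m-1}m\tau^2+\frac{|\dot y|^2}{2r^2},\qquad |W|^2=\frac{|\dot y|^2}{2r^2},\qquad |N|^2=|\dot\omega|^2 .$$
Put $\lambda_0=\lambda_\tau+\frac{m-1}m\lambda_S$ and $t=2\sqrt{\lambda_0r}$. The slice metric becomes the warped product
$$dt^2+\frac{2\lambda_0(\lambda_S+\lambda_W)}{t^2}\,|dy|^2+\frac{\lambda_N}{4\lambda_0}\,t^2|d\omega|^2 .$$

If $m\ge2$, a plane spanned by $\partial_t$ and a $y$-direction has curvature $-2/t^2$. This contradicts Step 3.

If $m=1$ and $d\ge3$, a plane tangent to the $\omega$-sphere has curvature $(4\lambda_\tau/\lambda_N-1)/t^2$. Step 3 then forces $\lambda_N=4\lambda_\tau$. ∎
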